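# Discounted tree sums: an exact existence criterion and all solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $X\overset d=\eta+\sup_iA_iX_i$, the subject of Open Problem 31 of Aldous and Bandyopadhyay. We give a necessary and sufficient condition for a solution to exist, and we construct all solutions. We assume only the conditions on $(A_i)$ under which Alsmeyer, Biggins and Meiners solved the case $\eta=0$. Nothing is assumed about $\eta$ or its dependence on $(A_i)$. If $\eta>0$ and the number of terms has finite variance, no condition on the weights is needed. The main tool is a conservative mass carried alongside freely fluctuating weights, an idea from Duchamps's work on fragmentations.

## 1. The problem and previous results

Let $(\eta,A_1,A_2,\dots)$ be a random sequence in $[0,\infty)$, with arbitrary dependence. We look for laws on $[0,\infty)$ such that
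$$X\overset d=\eta+\sup_{i\ge1}A_iX_i,\tag{1}$$
where the $X_i$ are i.i.d. copies of $X$, independent of $(\eta,A_1,A_2,\dots)$.

Put $N=\#\{i:A_i>0\}\le\infty$. **Throughout, $P(\eta>0)>0$ and $EN>1$.** If $EN\le1$, either the tree below is finite or (1) is the perpetuity equation treated in [8].

Attach independent copies $\omega_u=(\eta_u,A_{u1},A_{u2},\dots)$ to the words $u\in\bigcup_{n\ge0}\mathbb N^n$. Write $v\preceq u$ if $v$ is a prefix of $u$. Set $L_\varnothing=1$ and $L_{ui}=L_uA_{ui}$. Sums over vertices run over the tree $\mathbb T=\{u:L_u>0\}$. For rays $\xi\in\mathbb N^{\mathbb N}$, define
$$D(\xi)=\sum_{n\ge0}L_{\xi|n}\eta_{\xi|n},\qquad X^*=\sup_\xi D(\xi),\qquad R=\sup_uL_u\eta_u,\qquad Z_p=\sum_u(L_u\eta_u)^p.$$
The *discounted tree sum* $X^*$ satisfies (1), and iteration shows that every solution dominates it stochastically. So (1) has a solution if and only if $X^*<\infty$ a.s. Open Problem 31 of [2] asks for general conditions under which this happens.

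Define
$$m(\theta)=E\sum_{i:A_i>0}A_i^\theta,\qquad \alpha=\inf\{\theta>0:m(\theta)\le1\}.$$
By Fatou's lemma, $\alpha>0$, and $m(\alpha)\le1$ if $\alpha<\infty$. In that case put $\Lambda=\sum_iA_i^\alpha$ and, when it is defined, $d=E\sum_iA_i^\alpha\log(1/A_i)$.

The best previous results are as follows.

- Athreya [4] treated constant weights under a power bound on the tail of $\eta$. Aldous and Bandyopadhyay [2, Theorem 32] proved existence when $A_i<1$, $m\not\equiv\infty$ and $\eta$ has all moments.
- Aïdékon, Hu and Shi [1] assume $m(\alpha)=1$, a drift or variance condition, and $P(\eta>x)=x^{-\zeta+o(1)}$. They prove existence for $\zeta>\alpha$ and non-existence for $\zeta<\alpha$.
- Zhang [12] shows, for constant weights and under conditions on $N$, that the criterion is $E\eta^\alpha<\infty$.
- Skiredj and Berrada [11] assume $N<\infty$ and $m(\alpha)=1$. They show that $E\eta^\alpha<\infty$ is sufficient if $\eta$ is independent of the weights, or if $\sum_iA_i^\alpha(1+\log^+(1/A_i))$ has a moment of order above one. They prove necessity under (R2) below, or under sibling-moment and ladder conditions. They also show that necessity can fail without an $L\log L$ condition, and give no replacement criterion.
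- On uniqueness, [2, Corollary 33] and Rüschendorf [10, Theorem 4.2] relate solutions of (1) to solutions with $\eta=0$, in more restricted settings.

## 2. Results

**Theorem 1.** Assume only that $\alpha<\infty$.

1. Suppose $Z_p<\infty$ a.s. for every $p>\alpha$. Then for each $s>0$, almost surely, the series $\sum_n(L_{\xi|n}\eta_{\xi|n})^s$ converges uniformly in $\xi$ and its sum is bounded. In particular (1) has a solution.
2. The hypothesis of part 1 holds whenever $E\eta^\alpha<\infty$.
3. If $\eta$ is independent of $(A_i)$, then (1) has a solution if and only if $R<\infty$ a.s.

Part 2 removes all side conditions from the critical-moment sufficiency theorem of [11].

We say that **(R)** holds if $\alpha<\infty$ and at least one of the following holds:

- **(R1)** $m(\gamma)<\infty$ for some $\gamma\in[0,\alpha)$;
- **(R2)** $m(\alpha)=1$, $0<d<\infty$ and $E[\Lambda\log^+\Lambda]<\infty$.

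These are the conditions of [3]. If $\alpha<\infty$ and $EN<\infty$, then (R1) holds. Under (R1) we always take $\gamma>0$, as convexity allows. Under (R), $m(\alpha)=1$ and $0\le d<\infty$; see Lemma 8.

Let $\mathbb G$ be the closed subgroup of $(0,\infty)$ generated by the possible positive weights. Let $\mathcal H$ be the set of nonincreasing right-continuous functions $H:(0,\infty)\to[0,\infty)$ with $H(at)=a^{-\alpha}H(t)$ for all $a\in\mathbb G$. If $\mathbb G=(0,\infty)$, these are the functions $ct^{-\alpha}$ with $c\ge0$.

**Fact** ([3, Proposition 2.1, Theorems 2.2 and 6.2, Proposition 6.3]; see also the remark in Section 3). Assume (R).

- There is a finite $W\ge0$, a function of $(L_u)$ with $P(W>0)>0$, whose copies in the subtrees satisfy $W_u=\sum_iA_{ui}^\alpha W_{ui}$ a.s. It is unique up to a constant factor, and $EW<\infty$ if and only if (R2) holds.
- The solutions of $Y\overset d=\sup_iA_iY_i$ are exactly the laws given by $P(Y_H\le t)=Ee^{-WH(t)}$, with $H\in\mathcal H$.

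If $\alpha<\infty$, then $L^*=\sup_uL_u$ is a.s. finite, because $\sum_{|u|=n}L_u^\alpha$ is a supermartingale. Under (R), fix any $B=e^b\ge1$ with $P(W>0,\,L^*\le B)>0$, and define
$$\mathcal N(t)=\#\{u:tL_u\ge1\},\qquad \Theta=e^{-W}1_{\{L^*\le B\}},\qquad \psi(t)=E[\Theta\,\mathcal N(t)].$$
The *gauge* $\psi$ is deterministic and depends only on the weights.

**Theorem 2 (existence).** Under (R), the following are equivalent:

- (a) equation (1) has a solution;
- (b) $R<\infty$ a.s.;
- (c) $E\psi(\eta)<\infty$;
- (d) $Z_p<\infty$ a.s. for every $p>\alpha$.

In particular, existence does not depend on how $\eta$ is coupled to the weights.

**Theorem 3 (the gauge).** Assume (R), and let $t\ge1$.

1. If $d>0$, then $\psi(t)\asymp t^\alpha/E[W\wedge t^\alpha]$. Thus $\psi(t)\asymp t^\alpha$ if $E[\Lambda\log^+\Lambda]<\infty$, and $\psi(t)=o(t^\alpha)$ otherwise.
2. If $d=0$, $E\sum_iA_i^\alpha\log^2A_i<\infty$ and $E[W\wedge t]=O(\log t)$ as $t\to\infty$, then $\psi(t)\asymp t^\alpha$.

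The last hypothesis in part 2 holds under the usual Aïdékon–Chen conditions. There $W$ is a multiple of the derivative martingale limit, whose truncated mean is asymptotic to $\log t$ by [5].

For example, take Athreya's case $A_i=a1_{\{i\le N\}}$ with $a<1$ and $EN<\infty$. Let $f(s)=Es^N$, and let $s$ lie strictly between the extinction probability and $1$. Scaling $W$ so that $Ee^{-W}=s$ gives $Ee^{-a^{n\alpha}W}=f^{-n}(s)$, the $n$-th inverse iterate. So a solution exists exactly when
$$\sum_n\frac{P(\eta>a^{-n})}{1-f^{-n}(s)}<\infty.$$

Let $\mu$ be the random measure on rays that gives mass $L_u^\alpha W_u$ to the rays through $u$.

**Theorem 4 (all solutions).** Assume (R) and $E\psi(\eta)<\infty$. The solutions of (1) are exactly the laws
$$P(X_H\le t)=E\Big[1_{\{X^*\le t\}}\exp\Big(-\int H\big(t-D(\xi)\big)\,\mu(d\xi)\Big)\Big],\qquad H\in\mathcal H,$$
where $H(0):=H(0+)$. Distinct functions $H$ give distinct laws.

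**Corollary 5.** Suppose $EN^2<\infty$ and $\eta>0$ a.s. Then (1) has a solution if and only if $\alpha<\infty$ and $E\psi(\eta)<\infty$. In that case Theorem 4 lists all solutions.

Condition (R) cannot simply be dropped.

**Proposition 6.** There is a law with $N<\infty$, $A_i\le1/2$ and $\alpha<\infty$ for which $R<\infty$ a.s. but (1) has no solution. If $\eta$ is made independent of the weights, keeping both marginals, then (1) has a solution.

So outside (R), no criterion in terms of the two marginals exists. Outside (R) we claim only Theorem 1 and the non-existence results of Section 8.

**Method.** Duchamps [6] gives each particle two coordinates: a *mark*, which fluctuates freely and sets the speed, and a *mass*, whose total cannot increase. Sampling from the mass reduces a non-conservative system to finite genealogies, with almost no integrability required of the marks.

Here the marks are the $L_u$, and $X^*$ and $Z_p$ are analogues of his absorption time and total length. We manufacture a mass from $Z_p$ and sample from it. A tree spanned by $n$ points has fewer than $n$ branch points, and this bound replaces the moment assumptions of earlier work. Counting large terms on a ray scale by scale also appears in [1, 11, 12].

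## 3. Preliminaries

Positive constants $c,C$ may change from line to line. Put $V_u=-\log L_u$.

Enumerate the words so that ancestors come first. Let $\mathcal F_u$ be generated by the $\omega_v$ up to and including $u$. Let $F$ be the law of $\eta$, and put $\bar F(x)=P(\eta>x)$ and $f_p(x)=E[1\wedge(x\eta)^p]$. Lévy's conditional Borel–Cantelli lemma gives, up to null sets,
$$\{R<\infty\}=\bigcup_{K\in\mathbb N}\Big\{\sum_u\bar F(K/L_u)<\infty\Big\},\qquad \{Z_p<\infty\}=\Big\{\sum_uf_p(L_u)<\infty\Big\}.\tag{2}$$
By Fubini's theorem,
$$\sum_uf_p(L_u)=\int F(dy)\int_0^1ps^{p-1}\mathcal N(y/s)\,ds.\tag{3}$$

For integers $j\ge-1$, define the first-passage line
$$\mathcal L_j=\{u\in\mathbb T:V_u>j,\ V_v\le j\text{ for all }v\prec u\}.$$
Call a nondecreasing $g:[0,\infty)\to[0,1]$ *excessive* if $g(0+)=0$ and
$$1-g(x)\le E\prod_i(1-g(xA_i)).$$
Iteration gives $1-g(x)\le E\prod_{u\in\mathcal L}(1-g(xL_u))$ when $\mathcal L$ is a generation or one of the lines $\mathcal L_j$. When the variables involved are finite, the following functions are excessive: $P(xX>1)$ for a solution $X$, $P(xR>1)$, $1-Ee^{-x^pZ_p}$, and
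$$g_W(x)=1-Ee^{-x^\alpha W}.$$

**Lemma 7.** Let $0<\beta<\alpha\le\infty$. There are $k\ge1$ and $a\in(0,1)$ such that $J=\#\{|u|=k:L_u\ge a\}$ satisfies $EJ>a^{-\beta}$. Every excessive $g$ satisfies
$$g(yx)\le Cy^\beta g(x),\qquad x,y\in(0,1].\tag{4}$$

*Proof.* Keep only the weights with $i\le K$ and $1/K\le A_i\le K$, and let $m_K$ be the resulting version of $m$. The $m_K$ are continuous and increase to $m$, which exceeds $1$ on $[0,\beta]$. By compactness, $m_K>1$ on $[0,\beta]$ for some $K$.

Let $\theta$ minimize $m_K$ on this interval, and put $v=-m_K'(\theta)/m_K(\theta)$. Then $\theta v=\beta v^+$, whether $\theta$ is interior or an endpoint. Take $a=e^{-k(v^++\varepsilon)}$. After exponential tilting by $\theta$ the steps of $V$ have mean $v$, so the law of large numbers gives
$$EJ\ge(1-o(1))\,m_K(\theta)^ke^{k(\theta v-\beta\varepsilon)}=(1-o(1))\big(m_K(\theta)e^{-2\beta\varepsilon}\big)^ka^{-\beta}.$$
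Choose $\varepsilon$ small and then $k$ large.

Next, $g(x)\ge E[1-(1-g(ax))^J]$, and $z^{-1}E[1-(1-z)^J]\uparrow EJ$ as $z\downarrow0$. Hence $g(ax)\le a^\beta g(x)$ whenever $g(x)$ is below a threshold depending only on the law of $J$. Iteration and monotonicity give (4). ∎

**Remark on the Fact.** The results of [3] presuppose a nonzero solution in law of $W\overset d=\sum_iA_i^\alpha W_i$. Their Proposition 2.1 supplies one if (R2) holds or $N<\infty$ a.s. Here is the remaining case, under (R1).

Keep only $A_1,\dots,A_n$. The corresponding exponents satisfy $\alpha_n\uparrow\alpha$, by the compactness argument above. Let $\varphi_n$ be the Laplace transform of a nonzero solution of the truncated equation. The survival probabilities increase in $n$, so we can rescale to have $\varphi_n(1)=1-c$ for one small $c$ and all large $n$. The proof of Lemma 7 then gives $1-\varphi_n(x^{\alpha_n})\le Cx^\gamma$ uniformly in $n$. So a subsequence converges to a Laplace transform $\varphi$ with $\varphi(1)=1-c$. Since $\sum_iA_i^\gamma<\infty$ a.s., dominated convergence gives $\varphi(s)=E\prod_i\varphi(sA_i^\alpha)$.

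Also, [3] omits positive constant $Y$. Such a solution would force $\sup_iA_i=1$ a.s., which is incompatible with $m(\alpha)=1<EN$.

For $\alpha<\infty$, let $S$ be the random walk with step law $E\sum_iA_i^\alpha\delta_{-\log A_i}$, killed at each step with probability $1-m(\alpha)$. The many-to-one formula reads
$$E\sum_{|u|=n}L_u^\alpha G(V_{u|1},\dots,V_u)=E\,G(S_1,\dots,S_n).$$
For $r\ge0$, put $\tau_r=\inf\{n:S_n>r\}$ and $O_r=S_{\tau_r}-r$.

**Lemma 8.** Let $\alpha<\infty$. For every $B=e^b\ge1$,
$$\sup_rE\sum_uL_u^\alpha\,1\{r-1<V_u\le r,\ \max_{v\preceq u}L_v\le B\}<\infty.\tag{5}$$
Consequently $E[\mathcal N(t);L^*\le B]\le Ct^\alpha$.

Under (R), $\tau_r<\infty$ a.s. and the family $(O_r)$ is tight. Under (R1), $\sup_rEe^{(\alpha-\gamma)O_r}<\infty$.

*Proof.* If $m(\alpha)<1$, the expression in (5) is at most $1/(1-m(\alpha))$. Otherwise $S$ is a proper walk, and $S_1\not\equiv0$ because $EN>1$.

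Let $U^+$ and $U^-$ be the renewal measures of the absolute strict ascending and weak descending ladder heights. Both are uniformly bounded on unit intervals. Split a path at its last minimum and use duality [7, Chapter XII]. The expectation in (5) becomes
$$\int_{[0,b]}U^+\big((r+y-1,r+y]\big)\,U^-(dy),$$
which is bounded. Summing over unit intervals gives the bound on $\mathcal N$.

Under (R2) the ascending ladder height has finite mean, so the overshoots are tight.

Under (R1), $m$ is continuous on $[\gamma,\alpha]$, so $m(\alpha)=1$. Also $Ee^{\lambda S_1}=m(\alpha-\lambda)\in(1,\infty)$ for small $\lambda>0$. Hence $0\le d<\infty$ and $\tau_r<\infty$ a.s. Now take $\lambda=\alpha-\gamma$ and split at the first maximum:
$$Ee^{\lambda O_r}\le m(\gamma)\,E\sum_{n<\tau_r}e^{\lambda(S_n-r)}=m(\gamma)\int_{[0,r]}e^{\lambda(y-r)}U^+(dy)\int e^{-\lambda z}U^-(dz)\le C.\qquad∎$$

## 4. Mass and sampling: proof of Theorem 1

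### Part 1

Since $f_p(x)\ge c(1\wedge x^p)$, (2) shows that $\sum_uL_u^p<\infty$ for $p>\alpha$. We may therefore replace $\eta$ by $\eta\vee1$. Fix $s>0$. Choose $\beta<\alpha<p$ so close to $\alpha$ that $q=\beta/p$ satisfies
$$2(1-q)<s/p.\tag{6}$$

**Step 1: the mass.** Put $M_u=\sum_{v\succeq u}(L_v\eta_v)^p$. This mass is conserved, in the sense that $M_u=(L_u\eta_u)^p+\sum_iM_{ui}$.

Let $\phi(x)=-\log Ee^{-xZ_p}$, so that $\phi(x)\ge x$. By (4), $\phi(yx)\le Cy^q\phi(x)$ for $x,y\le1$. For $u\in\mathbb T$, set
$$\Phi_u(x)=-\log E[e^{-xM_u}\mid\mathcal F_u]=x(L_u\eta_u)^p+\sum_i\phi(xL_{ui}^p).$$
Define the $\mathcal F_u$-measurable scale $\rho_u$ by $\Phi_u(1/\rho_u)=1$. Then $\rho_u\ge(L_u\eta_u)^p$, and $\rho_u\ge L_{ui}^p$ for all $i$. Hence
$$\Phi_u(y/\rho_u)\le Cy^q,\qquad y\le1.\tag{7}$$

Fix $j\ge1$, and put $\delta=2^{-j}$ and $n=4^j$. Constants below do not depend on $j$. Call $v\in\mathbb T$ *heavy* if $\rho_v\ge\delta$. Let $T_u$ be the number of heavy $v\succeq u$, and let $\mathcal B=\{v:\delta\le\rho_v<2\delta\}$.

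**Step 2: sampling.** Given all the $\omega_v$, place independent Poisson numbers of points on the vertices, with mean $(L_v\eta_v)^p/\delta$ at $v$. Let $Q_u$ be the number of points in the subtree of $u$.

Call $v$ a *node* if $v$ or a child of $v$ carries a point, or if $Q_{vi}\ge1$ for at least two indices $i$. The subtree of $u$ contains at most $3Q_u$ nodes. We claim that
$$P(v\text{ is a node}\mid\mathcal F_v)\ge c\quad\text{when }v\text{ is heavy}.\tag{8}$$

Given $\mathcal F_v$, the event that $v$ carries a point and the events $\{Q_{vi}\ge1\}$ are independent. Their probabilities are $1-e^{-\lambda_i}$, where $\lambda_0=(L_v\eta_v)^p/\delta$ and $\lambda_i=\phi(L_{vi}^p/\delta)$ for $i\ge1$. Heaviness means $\sum_{i\ge0}\lambda_i\ge1$. There are three cases.

- If $\lambda_0\ge1/4$, then (8) is immediate.
- If $\lambda_i\ge1/4$ for some $i\ge1$, then $L_{vi}^p/\delta\ge\phi^{-1}(1/4)$. Since $\eta\ge1$, the child $vi$ carries a point with probability bounded below.
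- Otherwise the indices $i\ge1$ split into two groups, each with $\sum\lambda_i\ge1/4$. Both groups receive points with probability at least $(1-e^{-1/4})^2$.

This proves (8).

**Step 3: counting heavy vertices.** Fix $u$. Let $I_v$ indicate that $v$ is among the first $n$ heavy vertices of the subtree of $u$, in our enumeration. It is $\mathcal F_v$-measurable, and $\sum_vI_v=T_u\wedge n$. Use (8), then Jensen's inequality given the tree, and then $z\wedge1\le2(1-e^{-z})$:
$$c\,E[T_u\wedge n\mid\mathcal F_u]\le E[(3Q_u)\wedge n\mid\mathcal F_u]\le6n\,E[1-e^{-M_u/(n\delta)}\mid\mathcal F_u].$$
At the root this gives
$$P(T_\varnothing\ge n)\le C\phi(2^{-j})\le C2^{-jq}.\tag{9}$$
For $u\in\mathcal B$ we have $1/(n\delta)\le(2/n)/\rho_u$, so (7) gives
$$E[T_u\wedge n\mid\mathcal F_u]\le\kappa:=Cn^{1-q}.\tag{10}$$

**Step 4: from size to height.** This step is a truncated, branching form of Khas'minskii's lemma. Let $h_u$ be the largest number of vertices of $\mathcal B$ on a path descending from $u$, with $u$ included. Put
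$$\pi_k=\sup_u\ \operatorname{ess\,sup}\ 1_{\{u\in\mathcal B\}}P(T_u\le n,\ h_u\ge k\mid\mathcal F_u).$$

Suppose $T_u\le n$ and $h_u\ge k+l$. The first $l$ vertices $v\in\mathcal B$ on a suitable path all satisfy $I_v=1$, $T_v\le n$ and $h_v\ge k$. Conditioning the term for $v$ on $\mathcal F_v$ yields
$$l\,P(T_u\le n,\ h_u\ge k+l\mid\mathcal F_u)\le\pi_k\,E[T_u\wedge n\mid\mathcal F_u].\tag{11}$$
By (10), $l\pi_{k+l}\le\kappa\pi_k$. With $l=\lceil e\kappa\rceil$ we obtain $\pi_{rl}\le e^{-r}$ for all integers $r\ge0$. Applying (11) at the root gives
$$P\big(T_\varnothing\le n,\ h_\varnothing\ge(2j+1)l\big)\le4^je^{-2j}.$$

This bound and (9) are summable in $j$. So almost surely, for all large $j$:

- only finitely many vertices have $\rho_v\ge2^{-j}$;
- every ray has at most $Cj4^{j(1-q)}$ vertices with $\rho_v\in[2^{-j},2^{1-j})$.

Each vertex of the second kind has $(L_v\eta_v)^s\le2^{(1-j)s/p}$. By (6), $\sum_jj4^{j(1-q)}2^{-js/p}<\infty$. This proves boundedness and uniform convergence.

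### Part 2

By (3) and Lemma 8, for $p>\alpha$,
$$E\Big[\sum_uf_p(L_u);\ L^*\le B\Big]\le C\,E\eta^\alpha\int_0^1s^{p-1-\alpha}\,ds<\infty.$$
Let $B\to\infty$ and apply (2).

### Part 3

Since $R\le X^*$, only sufficiency needs proof. Assume $R<\infty$ a.s. By (4), $P(R>t)\le Ct^{-\beta}$ with $\beta=0.9\alpha$.

Call $u$ *large* if $L_u\eta_u>L_u^{1/4}$. Call it *bad* if it is large and $\sup_{v\succ u}L_v\eta_v>L_u^{1/4}/2$. Given the data of the strict ancestors of $u$, these two conditions are independent, and each has probability at most $CL_u^{3\beta/4}$. Since $3\beta/2>\alpha$, (5) shows that there are a.s. finitely many bad vertices.

Now fix a ray. The vertices that are not large contribute at most $\sum_nL_{\xi|n}^{1/4}$. This is bounded uniformly in $\xi$, by parts 1 and 2 with $\eta\equiv1$. A large vertex that is not bad contributes at least twice as much as any later vertex, so such vertices contribute at most $2R$ in total. Each bad vertex contributes at most $R$. Hence $X^*<\infty$. ∎

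## 5. Two estimates for the gauge

Assume (R) in Sections 5–7. The next lemma plays the role that Nerman's ratio theorem [9] has in [3].

**Lemma 9.** There is $c>0$ such that, for all $j\ge0$,
$$P\Big(\#\{u\in\mathcal L_j:L_u\ge ce^{-j}\}\ge\frac{c}{g_W(e^{-j})},\ \ \Theta\ge c\Big)\ge c.\tag{12}$$
Consequently,
$$\psi(e^j/c)\ge c^3/g_W(e^{-j}).\tag{13}$$
Moreover, for each excessive $g$ there is $K\ge1$ such that
$$g(x/K)\le g_W(x),\qquad 0\le x\le B.\tag{14}$$

*Proof.* Finitely many vertices precede $\mathcal L_j$, by Lemma 8. Hence $W=\sum_{u\in\mathcal L_j}L_u^\alpha W_u$. Let $\mathcal G_j$ be generated by the data of the vertices preceding $\mathcal L_j$. Then
$$\prod_{u\in\mathcal L_j}(1-g_W(L_u))=E[e^{-W}\mid\mathcal G_j]\longrightarrow e^{-W}\quad\text{a.s.}$$
So $\Sigma_j=\sum_{u\in\mathcal L_j}g_W(L_u)$ is finite and tends to $W$. For some $K_0$, the event
$$\Omega_0=\{L^*\le B,\ \ K_0^{-1}\le\Sigma_j\le K_0\text{ for all }j\ge-1\}$$
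therefore has positive probability. On it, $\Theta\ge e^{-K_0}$.

Let $\Sigma_j^\varepsilon$ be the part of $\Sigma_j$ coming from vertices with $L_u<\varepsilon e^{-j}$. We claim that
$$\sup_jE[\Sigma_j^\varepsilon;\Omega_0]\to0\quad\text{as }\varepsilon\to0.\tag{15}$$
Under (R2), $E\Sigma_j^\varepsilon\le EW\cdot P(O_j>\log(1/\varepsilon))$, so (15) follows from tightness.

Under (R1), fix $\beta\in(\gamma,\alpha)$ and put $\mathcal K_k=\{u\in\mathcal L_k:V_u\le k+1\}$. On $\Omega_0$, the $\mathcal G_k$-measurable bound $\#\mathcal K_k\le K_0/g_W(e^{-k-1})$ holds.

For $v\in\mathcal L_j$, let $k+1$ be the least index with $v\in\mathcal L_{k+1}$. Then $v$ is a strict descendant of some $u\in\mathcal K_k$. Given $\mathcal G_k$, the sum of $L_v^\gamma$ over the descendants of one such $u$ in $\mathcal L_{k+1}$ has mean at most $Ce^{-\gamma k}$, by Lemma 8. Using (4),
$$E\Big[\sum_{v\in\mathcal L_j}L_v^\gamma;\ \Omega_0\Big]\le C\sum_{k=-1}^{j-1}\frac{e^{-\gamma k}}{g_W(e^{-k-1})}\le\frac{Ce^{-\gamma j}}{g_W(e^{-j})}.$$
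For $L_v<\varepsilon e^{-j}$, (4) also gives $g_W(L_v)\le C\varepsilon^{\beta-\gamma}(e^jL_v)^\gamma g_W(e^{-j})$. This proves (15).

By Markov's inequality, for small $\varepsilon$ the event $\Omega_0\cap\{\Sigma_j-\Sigma_j^\varepsilon\ge1/(2K_0)\}$ has probability at least $P(\Omega_0)/2$. Each term of $\Sigma_j$ is at most $g_W(e^{-j})$. This gives (12), and hence (13).

Finally, for excessive $g$ and any $z>0$, (12) gives
$$g(z)\ge c\Big(1-\exp\big(-c\,g(zce^{-j})/g_W(e^{-j})\big)\Big).$$
Choose $z$ with $g(z)<c(1-e^{-c})$. Then $g(zce^{-j})\le g_W(e^{-j})$ for all $j\ge0$, and (14) follows by monotonicity. ∎

**Lemma 10.** For $\lambda,t\ge1$, we have $\psi(\lambda t)\le C\lambda^\alpha\psi(t)$.

*Proof.* Define
$$\Theta_u=e^{-(W-L_u^\alpha W_u)}\,1\{L_v\le B\text{ for all }v\not\succ u\},\qquad \Psi(r)=E\sum_u\Theta_u1_{\{V_u\le r\}}.$$
The pair $(\Theta_u,L_u)$ is independent of $(\omega_v)_{v\succeq u}$, and $\Theta\le\Theta_{ui}\le\Theta_u$.

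Put $\Theta(x)=e^{-x^\alpha W}1_{\{xL^*\le B\}}$. Then $\Theta$ is the product of $\Theta_u$ and the copy of $\Theta(\cdot)$ in the subtree of $u$, evaluated at $L_u$. It follows that
$$\psi(e^r)\le\Psi(r)\le\Psi(0)+\psi(e^r)/E\Theta.$$
By (5), $\Psi$ is finite. Thus $\Psi(r)\asymp\psi(e^r)$ for $r\ge0$.

Under (R2), $g_W(x)\le x^\alpha EW$. Then (13) and Lemma 8 give $\psi(t)\asymp t^\alpha$, and we are done. So assume (R1).

*Lower growth bound.* Take $k,a,J$ from Lemma 7 with $\beta=\gamma$, and put $\ell=\log(1/a)$. Count vertices through their ancestors $k$ generations earlier. For $r\ge r_0$ this gives
$$\Psi(r+\ell)\ge E[\Theta(e^{-r_0})J]\,\big(\Psi(r)-\Psi(r_0)\big).$$
The first factor exceeds $e^{\gamma\ell}$ if $r_0$ is large. Also $\Psi(r)\to\infty$, because $\mathbb T$ is infinite on $\{W>0\}$. So $\Psi(r+\ell)\ge e^{\gamma\ell}\Psi(r)$ for large $r$. As $\Psi$ vanishes below $-b$,
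$$\Psi(r-z)\le Ce^{-\gamma z}\Psi(r),\qquad r,z\ge0.\tag{16}$$

*Maximum principle.* Let
$$w(r)=E\sum_u\Theta_uL_u^\alpha1_{\{r-1<V_u\le r\}}.$$
This function is bounded, by (5). For $r\ge1$ the root does not contribute, so $\Theta_{ui}\le\Theta_u$ gives $w(r)\le Ew(r-S_1)$.

Hence, for $r\ge1$ and $j\ge0$, the process $w(r+j-S_{n\wedge\tau_j})$ is a bounded submartingale. Combine this with $w(x)\le e^{-\alpha(x-1)}\Psi(x)$, (16) and Lemma 8:
$$w(r+j)\le Ew(r-O_j)\le Ce^{-\alpha r}\Psi(r)\,Ee^{(\alpha-\gamma)O_j}\le Ce^{-\alpha r}\Psi(r).\tag{17}$$
Therefore $\Psi(r+j)-\Psi(r+j-1)\le e^{\alpha(r+j)}w(r+j)\le Ce^{\alpha j}\Psi(r)$. Summing over $j$ proves the lemma. ∎

## 6. Proofs of Theorems 2 and 3

### Theorem 2

Theorem 1 gives (d)⇒(a), and $R\le X^*$ gives (a)⇒(b).

**(b)⇒(c).** By (2), statement (b) depends only on $F$ and the law of the weights. So does (c). We may therefore assume that $\eta$ is independent of the weights.

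Apply (14) to $g(x)=P(xR>1)$, obtaining $K$. Let
$$E_u=\{L_u\eta_u>K,\ \text{ and }L_v\eta_v\le K\text{ for all }v\not\preceq u\}.$$
These events are disjoint, since $E_u\cap E_{u'}$ forces both $u\preceq u'$ and $u'\preceq u$.

Condition on $\mathcal A_u=\sigma(A_{vi}:v\preceq u,\ i\ge1)$. Let $z$ range over the children of vertices $v\preceq u$ that are not themselves prefixes of $u$. Then $W=\sum_zL_z^\alpha W_z$, and
$$\begin{aligned}P(E_u\mid\mathcal A_u)&=\bar F(K/L_u)\prod_z\big(1-g(L_z/K)\big)\\&\ge\bar F(K/L_u)\prod_z\big(1-g_W(L_z)\big)1_{\{L_z\le B\}}\ \ge\ \bar F(K/L_u)\,E[\Theta\mid\mathcal A_u].\end{aligned}$$
Summing over $u$ gives
$$1\ge E\Big[\Theta\sum_u\bar F(K/L_u)\Big]\ge E\psi\big(\eta/(2K)\big).$$
Lemma 10 now gives (c).

**(c)⇒(d).** By (3) and Lemma 10, for $p>\alpha$,
$$E\Big[\Theta\sum_uf_p(L_u)\Big]\le C\,E\psi(\eta\vee1)<\infty.$$
By (2), $Z_p<\infty$ a.s. on $\{L^*\le B\}$. This event meets $\{\mathbb T\text{ is infinite}\}$ with positive probability. So $x=P(Z_p<\infty)$ exceeds $x_0=P(\mathbb T\text{ is finite})$.

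Finiteness of $Z_p$ is inherited by the subtrees of the root, so $x\le Ex^N$. But $Es^N<s$ for $s\in(x_0,1)$. Hence $x=1$. ∎

### Theorem 3

**Part 1.** Note that $g_W(1/t)\asymp t^{-\alpha}E[W\wedge t^\alpha]$. The lower bound follows from (13) and Lemma 10.

For the upper bound, let $\mathcal P_j$ consist of the vertices with $V_u\in(j-1,j]$ that have no strict ancestor with this property. It is an antichain, so $\sum_{u\in\mathcal P_j}L_u^\alpha W_u\le W$. Therefore
$$\sum_{u\in\mathcal P_j}\Theta_u\big(1-e^{-L_u^\alpha W_u}\big)\le e^{-W}\sum_{u\in\mathcal P_j}\big(e^{L_u^\alpha W_u}-1\big)\le1.$$
Taking expectations gives $E\sum_{u\in\mathcal P_j}\Theta_u\le1/g_W(e^{-j})$.

Since $d>0$, the walk $S$ is transient. So the expected number of $v\succeq u$ with $|V_v-V_u|\le1$ is at most $e^\alpha\sum_nP(|S_n|\le1)<\infty$. Hence $\Psi(j)-\Psi(j-1)\le C/g_W(e^{-j})$. Summing with (4) gives $\Psi(j)\le C/g_W(e^{-j})$, as required. The last assertion follows from the criterion for $EW<\infty$ in the Fact.

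**Part 2.** Here (R1) holds. Lemma 8 gives the upper bound. For the lower bound, use $ze^{-z}\le1-e^{-z}$ and the hypothesis on $W$. Given the data outside the subtree of $u$, the mean of $\Theta L_u^\alpha W_u$ is at most
$$\Theta_u\,g_W(L_u)\le C\,\Theta_u(1+b+V_u)L_u^\alpha.\tag{18}$$

Let $\sigma=\inf\{n:S_n<-b\}$. The walk is centered with finite variance, so $P(\sigma>n)=O(n^{-1/2})$ [7]. By Wald's identity,
$$E[(b+S_n)^2;\sigma>n]\le b^2+ES_1^2\;E[n\wedge\sigma]\le C\sqrt n.$$
Thus, for $n,r\ge1$, (18) and the many-to-one formula give
$$E\Big[\Theta\sum_{|u|=n}L_u^\alpha W_u1_{\{V_u>r\}}\Big]\le C\sqrt n/r.$$

Without the indicator, the left side equals $E[\Theta W]>0$ for every $n$. Sum the complementary parts over $1\le n\le\varepsilon r^2$, with $\varepsilon$ small, and use (18) again. For large integers $r$,
$$cr^2\le E\Big[\Theta\sum_uL_u^\alpha W_u1_{\{V_u\le r\}}\Big]\le Cr\sum_{-b\le j\le r}w(j).$$
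Hence $\limsup_jw(j)>0$. Taking the upper limit in $j$ in (17) gives $\Psi(r)\ge ce^{\alpha r}$. ∎

## 7. Proof of Theorem 4

Put $D_u=\sum_{v\prec u}L_v\eta_v$ and $\varepsilon_k=\sup_{|u|=k}L_uX_u^*$, where $X_u^*$ is the copy of $X^*$ in the subtree of $u$. By Theorems 1 and 2, $\varepsilon_k\to0$ a.s.

For a law $Y$, take i.i.d. copies $Y_u$ independent of the tree. Let $\mathsf T_kY$ and $\mathsf T_k^0Y$ be the laws of
$$\sup_{u\in\mathbb N^k}(D_u+L_uY_u)\qquad\text{and}\qquad\sup_{u\in\mathbb N^k}L_uY_u.$$

**Construction.** Given the tree, take a Poisson process $\{(\xi_l,y_l)\}$ with intensity $\mu\otimes\nu_H$, where $\nu_H(t,\infty)=H(t)$. With $\sup\emptyset=0$, set
$$Y_H=\sup_ly_l,\qquad X_H=X^*\vee\sup_l\big(D(\xi_l)+y_l\big).$$
These variables have the stated laws, and $Y_H\le X_H\le Y_H+X^*<\infty$.

Restrict the process to rays through a child $i$ with $A_i>0$, and divide the $y_l$ by $A_i$. Since $A_i^\alpha H(A_it)=H(t)$, this produces the same construction in the subtree of $i$, independently over $i$. Hence $X_H=\eta+\sup_iA_iX_{H,i}$, and $X_H$ solves (1).

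Moreover $Y_H\le\sup_{|u|=n}L_uX_{H,u}\le Y_H+\varepsilon_n$, so
$$\mathsf T_n^0X_H\to Y_H\quad\text{in law}.\tag{19}$$
The law of $Y_H$ determines $H$. So the laws of the $X_H$ are distinct.

**Completeness.** Let $X$ be any solution. Then $\mathsf T_1^0X\le X$ stochastically, so $\mathsf T_n^0X$ decreases to a law $Y$. Using quantiles, realize this by i.i.d. sequences $Y_{n,u}\downarrow Y_u$, independent of the tree, with $Y_{0,u}\overset d=X$.

Fix $k$. Since $W<\infty$, we have $\sum_{|u|=k}g_W(\lambda L_u)<\infty$ a.s. for every $\lambda>0$. Apply (14) to $g(x)=P(xX>1)$. By Borel–Cantelli, for each $\varepsilon>0$ only finitely many $u$ in generation $k$ have $L_uY_{0,u}>\varepsilon$. Hence
$$\sup_{|u|=k}L_u(Y_{n,u}-Y_u)\to0\quad\text{a.s. as }n\to\infty.$$
It follows that $\mathsf T_k\mathsf T_n^0X\to\mathsf T_kY$ and that $\mathsf T_1^0Y=Y$. By the Fact, $Y\overset d=Y_H$ for some $H\in\mathcal H$.

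In the natural coupling, $X=\mathsf T_{k+n}X$ and $\mathsf T_k\mathsf T_n^0X$ differ by at most $\varepsilon_k$, for every $n$. Letting $n\to\infty$ and then $k\to\infty$ gives $X=\lim_k\mathsf T_kY_H$ in law. By (19), the same argument gives $X_H=\lim_k\mathsf T_kY_H$. Thus $X\overset d=X_H$. ∎

## 8. Outside condition (R)

### Proof of Corollary 5

If $\alpha<\infty$, then (R1) holds, and Theorems 2 and 4 apply. Suppose instead that $\alpha=\infty$ and that $X$ is a solution. By Lemma 7, $X$ has all moments.

If $P(\sup_iA_i>a)=c>0$ for some $a>1$, then $P(X>at)\ge cP(X>t)$ for all $t$. This contradicts the finiteness of all moments. This step uses neither $EN^2<\infty$ nor $\eta>0$ a.s.

So all $A_i\le1$. Then $J=\#\{i:A_i=1\}$ satisfies $EJ=\lim_{\theta\to\infty}m(\theta)\ge1$. Choose $\varepsilon>0$ with $c=E[J;\eta\ge\varepsilon]>0$, and put $z_n=P(X>n\varepsilon)$. From (1),
$$z_{n+1}\ge E[1-(1-z_n)^J;\eta\ge\varepsilon]+E[1-(1-z_{n+1})^J;\eta<\varepsilon].$$
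In particular every $z_n$ is positive. Since $1-(1-z)^J\ge Jz-J^2z^2$,
$$z_{n+1}\ge z_{n+1}+c(z_n-z_{n+1})-z_n^2\,EJ^2.$$
So $z_{n+1}\ge z_n(1-Cz_n)$. A positive summable sequence cannot satisfy this, since it would be bounded away from zero. Hence $EX=\infty$, a contradiction. ∎

### Proof of Proposition 6

Fix $\frac12<\theta_1<\sigma_1<\theta_2<\sigma_2<\dots<1$. Given numbers $t_k\ge1$, put
$$p_k=t_k^{-\sigma_k},\qquad n_k=\lceil2/p_{k+1}\rceil,\qquad m_k(\theta)=p_kn_k(t_k/t_{k+1})^\theta.$$
For $\theta\le1$ we have $m_k(\theta)\le3t_kt_{k+1}^{\sigma_{k+1}-\theta}$. We can therefore choose the $t_k$ inductively so that
$$t_{k+1}\ge2t_k,\qquad p_kt_k^{\theta_k}\le2^{-k},\qquad m_k(\theta_{k+2})\le2^{-k-1}.$$

A vertex has *type $k$* with probability $p_k$. It then has $\eta=t_k$ and $n_k$ children, each of weight $t_k/t_{k+1}$. With the remaining probability it has $\eta=1$ and no children. Then $EN\ge2$ and $m(1)\le1/2$, so $\alpha\le1$.

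*There is no solution.* A vertex of type $k$ has a binomial number of children of type $k+1$, with generating function at most $e^{-2(1-s)}$. Compare with a Poisson(2) Galton–Watson tree. With positive probability, some ray has types $1,2,3,\dots$ in order. Every term of $D$ on this ray equals $t_1$, so $P(X^*=\infty)>0$.

*The maximum $R$ is finite.* Let $K\ge1$. If $R>K$, some vertex $u$ is the first on its ancestral line with $L_u\eta_u>K$. Say it has type $k$. A strict ancestor of type $j$ forces $K/t_k<L_u\le K/t_{j+1}$, so $j\le k-2$.

Since $\sum_{j\le k-2}m_j(\theta_k)\le1/2$, Markov's inequality bounds the expected number of such $u$ by
$$p_k(t_k/K)^{\theta_k}\sum_{n\ge0}2^{-n}\le2^{1-k}K^{-1/2}.$$
Hence $P(R>K)\le2K^{-1/2}$, and $R<\infty$ a.s.

By (2), $R$ remains finite when $\eta$ is made independent of the weights. Part 3 of Theorem 1 then gives a solution. ∎
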